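\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oct}{\mathbb{O}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\jord}{\mathrm{J}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\SL}{\mathbf{SL}}
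\newcommand{\pgl}{\mathbf{PGL}}
\newcommand{\symp}{\mathbf{Sp}}
\newcommand{\spin}{\mathbf{Spin}}
\newcommand{\grpF}{\mathbf{F}_{4}}
\newcommand{\grpE}{\mathbf{E}_{7}}
\newcommand{\Levi}{\mathbf{M}_{\jord}}
\newcommand{\Kim}{\mathrm{F}_{Kim}}
\newcommand{\vrep}[1]{\mathrm{V}_{#1}}
\newcommand{\smallmat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{An elementary proof of the non-vanishing of global theta lifts from
\texorpdfstring{$\pgl_{2}$ to $\grpF$}{PGL2 to F4}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\grpF$ be the automorphism group of the Euclidean Albert algebra over $\Q$.
Shan proved that a cuspidal eigenform for $\Gamma_{0}(N)$ of any even weight $k\geq 12$
has a non-zero, irreducible global theta lift to $\grpF$, compatible with the local lifts.
We give a shorter proof of this theorem, for all weights and levels.
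It uses no period integral on $\grpF$, no Siegel-Weil formula, no local zeta integral and no L-function.
We evaluate the lift at the identity, on vectors obtained from Kim's modular form through the Siegel parabolic subgroup.
The non-vanishing then follows from Hecke's trivial bound and the inequality $\zeta(2)\zeta(5)<2$.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec intro}

Exceptional theta correspondences are one of the few sources of automorphic forms on exceptional groups.
Once the local correspondence is known, the main difficulty is to show that a global lift is not zero.
This paper concerns lifts from $\pgl_{2}$ to the $\Q$-group $\grpF$ that is compact at infinity and split at all finite places.

\subsection{Motivation and Shan's theorem}

The dual group $\grpF(\C)$ contains $(\symp_{6}(\C)\times\SL_{2}(\C))/\mu_{2}$.
Restricting to a principal $\SL_{2}$ in the first factor gives a morphism
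\[\iota:\SL_{2}(\C)\times\SL_{2}(\C)\rightarrow\grpF(\C).\]
Put $e_{p}=\mathrm{diag}(p^{1/2},p^{-1/2})$.
We write $\vrep{\varpi}$ for the irreducible representation of $\grpF(\R)$ of highest weight $\varpi$,
and number the fundamental weights as in Bourbaki, so that $\dim\vrep{\varpi_{4}}=26$.

On the basis of Arthur's conjectures, Shan predicted in \cite[Proposition 6.3.6]{Sha24}
that every cuspidal eigenform for $\SL_{2}(\Z)$ transfers through $\iota$ to a level one automorphic representation of $\grpF$.
The prediction is confirmed by the main theorem of \cite{Sha25},
which concerns the theta correspondence for the dual pair $\grpF\times\pgl_{2}$ in an adjoint group $\grpE$.

\begin{introthm}\label{introthm main}
(Shan; see Corollary \ref{cor main})
Let $n\geq 0$ and $N\geq 1$, and let $\pi$ be the cuspidal representation of $\pgl_{2}$
generated by a Hecke eigenform in $\mathrm{S}_{2n+12}(\Gamma_{0}(N))$.
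Then its global theta lift $\Theta(\pi)$ to $\grpF$ is non-zero and irreducible, and
\[\Theta(\pi)\simeq\otimes_{v}^{\prime}\Theta(\pi_{v}).\]
In particular, if $N=1$ and $c_{p}$ denotes the Satake parameter of $\pi_{p}$,
then $\Theta(\pi)$ has level one, archimedean component $\vrep{n\varpi_{4}}$,
and Satake parameter $\iota(e_{p},c_{p})$ at every prime $p$.
\end{introthm}

Our purpose is to give a simpler proof of Theorem \ref{introthm main}.
As in \cite{Sha25}, we start from Kim's automorphic realization of the minimal representation $\Pi_{\min}$ of $\grpE$,
and from the local theorems of Gross-Savin and Karasiewicz-Savin.
The local theorems serve only to identify the lift, after it has been shown to be non-zero.

\subsection{Strategy towards Theorem \ref{introthm main}}

Let $\varphi_{f}$ be the automorphic form on $\pgl_{2}$ attached to a cusp form $f$,
and $\Theta_{\phi}(\varphi_{f})$ its lift with respect to a vector $\phi\in\Pi_{\min}$.
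We compute one value of this function. As usual, $\sigma_{3}(\ell)=\sum_{d\mid\ell}d^{3}$.

\begin{introthm}\label{introthm value}
(Theorem \ref{thm value})
Let $f=\sum_{\ell\geq 1}a_{\ell}\,\ell^{n+6}q^{\ell}$ be any element of $\mathrm{S}_{2n+12}(\Gamma_{0}(N))$.
For every integer $r\geq 1$ there is a vector $\phi\in\Pi_{\min}$ such that
\[\Theta_{\phi}(\varphi_{f})(1)=\sum_{\ell\geq 1}\frac{\sigma_{3}(\ell)}{\ell^{5}}\,\overline{a_{r\ell}}.\]
\end{introthm}

Hecke's trivial estimate says that the sequence $(a_{\ell})$ is bounded.
The weights $\sigma_{3}(\ell)\ell^{-5}$ with $\ell\geq 2$ add up to $\zeta(2)\zeta(5)-1<1$.
So if $|a_{r}|$ is close to $\sup_{\ell}|a_{\ell}|$, the first term outweighs all the others, and the lift is non-zero.

To prove Theorem \ref{introthm value}, we use that Kim's modular form equals $E_{4}(z)E_{8}(w)$ at $\mathrm{diag}(z,w,w)$.
The Siegel parabolic subgroup acts on the tube domain by affine maps, and this gives all the vectors we need:
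\begin{itemize}
\item rational elements of the Levi subgroup rescale $z$ and $w$ independently, which takes care of $r$ and of the level;
\item a real one-parameter unipotent subgroup translates $w$, and differentiating along it $n$ times takes care of the weight.
\end{itemize}
The theta integral then unfolds to a Gamma integral.

\subsection{Comparison with earlier work}

The only earlier proof of Theorem \ref{introthm main} that we know is Shan's, whose strategy is credited in \cite{Sha25} to Gan.
It constructs a second pair $\spin_{9}\times\mathbf{SO}_{2,2}$ in $\grpE$,
decomposes $\Pi_{\min,\infty}$ under this pair,
and proves a Siegel-Weil formula by embedding $\Pi_{\min}$ in a degenerate principal series.
The $\spin_{9}$-period of the lift is thereby turned into an adelic Rankin-Selberg integral.
This is factored into local zeta integrals,
and Jacquet's local theory is applied at infinity and at the primes dividing $N$.
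None of these constructions is needed here.
Shan's period formula and results on exceptional theta series are of independent interest, and we do not reprove them.

We do keep two ideas from \cite[\S 6]{Sha25}:
the appearance of $E_{4}(z)E_{8}(w)$, for which we include a proof (Lemma \ref{lemma diagonal}),
and the unfolding of the weight $8$ factor.
Hilbert modular forms of weight $(4,4,4)$ attached to cubic subrings of the Albert algebra
occur already in the work of Elkies and Gross \cite{EG01},
and derivatives of Kim's form are used as theta kernels by Pollack \cite{Pol22}.
The classical unfolding is due to Rankin \cite{Ran52}; see Zagier \cite{Zag77} for a version with derivatives.
Westerholt-Raum \cite{WR17} and Dickson-Neururer \cite{DN18} use it to generate cusp forms of higher level by products of Eisenstein series.
What we add is the evaluation at the identity on the explicit vectors of Proposition \ref{prop kernel},
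and the choice of $r$, which replaces Euler products by the triangle inequality.

The paper is organized as follows.
We fix notation for the groups in \S\ref{sec groups} and state the local theorems in \S\ref{sec local}.
The theta kernels are constructed in \S\ref{sec global},
and Theorems \ref{introthm value} and \ref{introthm main} are proved in \S\ref{sec lifts}.

\section{Preliminaries on exceptional groups}\label{sec groups}

\subsection{The Albert algebra and its similitudes}

Let $\oct_{\Q}$ be Cayley's octonion algebra over $\Q$, whose norm $\norm$ is a sum of eight squares.
We use the following standard properties \cite[Chapter 1]{SV00}.
The norm is multiplicative, and any two elements generate an associative subalgebra.
The trace satisfies $\tr(xy)=\tr(yx)$ and $\tr((xy)z)=\tr(x(yz))=:\tr(xyz)$.
Finally, the Moufang identity $(uy)(zu)=u(yz)u$ holds.

The \emph{Euclidean Albert algebra} $\jord_{\Q}$ consists of the matrices
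\[[a,b,c\,;x,y,z]=\begin{pmatrix}a&z&\overline{y}\\ \overline{z}&b&x\\ y&\overline{x}&c\end{pmatrix},
\qquad a,b,c\in\Q,\quad x,y,z\in\oct_{\Q}.\]
It has the unit $\mathrm{I}=\mathrm{diag}(1,1,1)$, the inner product $(A,B)=\frac{1}{2}\tr(AB+BA)$ and the cubic form
\[\det[a,b,c\,;x,y,z]=abc+\tr(xyz)-a\norm(x)-b\norm(y)-c\norm(z).\]
Let $\jord_{\Z}$ be the lattice of matrices with entries in Coxeter's maximal order.
For $z,w\in\C$ we set
\[\D(z,w):=\mathrm{diag}(z,w,w)\in\jord_{\C}.\]

\begin{defi}
Let $\Levi$ be the group of linear automorphisms $m$ of $\jord_{\Q}$ that multiply $\det$ by a scalar $\lambda(m)$.
The group $\grpF$ is the stabilizer of $\mathrm{I}$ in $\Levi$.
\end{defi}

The next lemma uses a standard family of similitudes, coming from triality.

\begin{lemma}\label{lemma rescale}
For positive rational numbers $r$ and $s$, there is an element $m\in\Levi(\Q)$ with $\lambda(m)=rs^{2}$ and
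$m(\D(z,w))=\D(rz,sw)$ for all $z,w$.
\end{lemma}
\begin{proof}
Scalars belong to $\Levi$, so we may assume $s=1$.
By the four squares theorem there is $u\in\oct_{\Q}$ with $\norm(u)=r$. Define
\[m[a,b,c\,;x,y,z]=[ra,b,c\,;x^{\prime},uy,zu],\qquad x^{\prime}=r\,u^{-1}xu^{-1}.\]
Then $\norm(x^{\prime})=\norm(x)$, $\norm(uy)=r\norm(y)$, $\norm(zu)=r\norm(z)$, and
\[\tr\bigl(x^{\prime}\cdot(uy)(zu)\bigr)=\tr\bigl(x^{\prime}\cdot u(yz)u\bigr)
=\tr\bigl(ux^{\prime}u\cdot yz\bigr)=r\tr(xyz).\]
Thus $m$ multiplies each term of $\det$ by $r$.
\end{proof}

\subsection{\texorpdfstring{$\grpE$}{E7} and the dual pair}\label{sec E7}

Let $\grpE$ be the adjoint group of type $\mathrm{E}_{7}$ and $\Q$-rank $3$ attached to $\jord_{\Q}$,
with the integral structure given by $\jord_{\Z}$.
We refer to \cite{Bai70} and \cite[\S 2]{Pol20} for its construction.
Its \emph{Siegel parabolic subgroup} has Levi factor $\Levi$ and unipotent radical $\{\mathrm{n}(A)\}\simeq\jord_{\Q}$,
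with $m\,\mathrm{n}(A)\,m^{-1}=\mathrm{n}(mA)$.

The identity component $\grpE(\R)^{+}$ acts on the tube domain
\[\mathcal{H}_{\jord}=\{X+iY\mid X,Y\in\jord_{\R},\ Y>0\}.\]
The automorphy factor $J(g,Z)$ of the simply connected group is defined up to sign on $\grpE(\R)^{+}$,
so its fourth power is a cocycle on this group.
For $A\in\jord_{\R}$, for $m\in\Levi(\R)$ with $\lambda(m)>0$, and for the Weyl element $\omega\in\grpE(\Z)$, one has
\begin{equation}\label{eqn action}
\begin{aligned}
\mathrm{n}(A).Z&=Z+A, &\qquad J(\mathrm{n}(A),Z)^{4}&=1,\\
m.Z&=m(Z), & J(m,Z)^{4}&=\lambda(m)^{-2},\\
\omega.Z&=-Z^{-1}, & J(\omega,Z)^{4}&=\det(Z)^{4}.
\end{aligned}
\end{equation}

The centralizer of $\grpF$ in $\grpE$ is $\pgl_{2}$, embedded by
\[\smallmat{1}{x}{0}{1}\mapsto\mathrm{n}(x\mathrm{I}),\qquad
\smallmat{t}{0}{0}{1}\mapsto t\cdot\mathrm{id}\in\Levi,\qquad
\smallmat{0}{-1}{1}{0}\mapsto\omega.\]
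In particular the group
\[U_{0}:=\bigl\{\smallmat{t}{0}{0}{1}\bigm| t\in\widehat{\Z}^{\times}\bigr\}\]
lies in $\grpE(\widehat{\Z})$ and in the center of $\Levi(\A_{f})$.

We use the same letter for $h=\smallmat{a}{b}{c}{d}\in\SL_{2}(\R)$ and for its image in $\grpE(\R)^{+}$,
and we put $j(h,z)=cz+d$.
For $z,w$ in the upper half plane $\mathcal{H}$, we have
\begin{equation}\label{eqn diagonal action}
h.\D(z,w)=\D(h.z,h.w),\qquad J(h,\D(z,w))^{4}=j(h,z)^{4}j(h,w)^{8}.
\end{equation}
Indeed, \eqref{eqn action} gives this for the generators $\smallmat{1}{x}{0}{1}$ and $\smallmat{0}{-1}{1}{0}$,
and the cocycle relations extend it to $\SL_{2}(\R)$.

\section{Local theta correspondence}\label{sec local}

Let $\Pi_{\min,v}$ be the minimal representation of $\grpE(\Q_{v})$.
At the real place we work with Harish-Chandra modules.
The \emph{big theta lift} of an irreducible representation $\tau$ of $\pgl_{2}(\Q_{v})$ is the $\grpF(\Q_{v})$-module of coinvariants
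\[\Theta(\tau):=(\Pi_{\min,v}\otimes\tau^{\vee})_{\pgl_{2}(\Q_{v})},\]
taken with respect to $(\mathfrak{sl}_{2},\mathrm{O}(2))$ if $v=\infty$.
Equivalently, $\Theta(\tau)\boxtimes\tau$ is the largest $\tau$-isotypic quotient of $\Pi_{\min,v}$.
The results of this section are used only in Corollary \ref{cor main}.

\subsection{\texorpdfstring{$p$}{p}-adic correspondence}

Let $\mathbf{B}$ be the Borel subgroup of $\pgl_{2}$,
and $\mathbf{Q}$ the maximal parabolic subgroup of $\grpF$ over $\Q_{p}$ whose Levi factor has type $\mathrm{B}_{3}$.
We regard $\varpi_{4}$ as a character of $\mathbf{Q}$. Induction is normalized.

\begin{prop}\label{prop padic}
\cite[Theorems 1.1, 1.2 and \S 6]{KS23}
Let $\tau$ be an irreducible smooth representation of $\pgl_{2}(\Q_{p})$.
Then $\Theta(\tau)$ is non-zero and irreducible in each of the following cases:
\begin{enumerate}
\item[(1)] $\tau$ is square-integrable;
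\item[(2)] $\tau=\mathrm{Ind}_{\mathbf{B}}^{\pgl_{2}}\chi$, where $\chi$ is a character of $\Q_{p}^{\times}$
with $|\chi|=|\cdot|^{s}$ and $|s|<\frac{1}{2}$.
\end{enumerate}
In the second case, $\Theta(\tau)\simeq\mathrm{Ind}_{\mathbf{Q}}^{\grpF}(\chi\circ\varpi_{4})$.
\end{prop}

These cases exhaust the infinite-dimensional irreducible unitary representations of $\pgl_{2}(\Q_{p})$,
so they cover every $p$-adic component of a cuspidal representation.

\begin{rmk}\label{rmk Satake}
The Levi factor of $\mathbf{Q}$ has dual group $(\symp_{6}\times\mathbf{G}_{\mathrm{m}})/\mu_{2}$,
where $\mathbf{G}_{\mathrm{m}}$ is the diagonal torus of the $\SL_{2}$ commuting with $\symp_{6}$,
and $\varpi_{4}$ is the coroot of this $\SL_{2}$.
Hence if $\chi$ is unramified, so is $\Theta(\tau)$,
and its Satake parameter is $\iota\bigl(e_{p},\mathrm{diag}(\chi(p),\chi(p)^{-1})\bigr)$.
\end{rmk}

\subsection{Archimedean correspondence}

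Let $\mathcal{D}(k)$ be the discrete series representation of $\pgl_{2}(\R)$ with weights $\pm k,\pm(k+2),\dots$.

\begin{prop}\label{prop real}
\cite[Proposition 3.2]{GS98}
Under $\grpF(\R)\times\pgl_{2}(\R)$ one has
\[\Pi_{\min,\infty}\simeq\bigoplus_{n\geq 0}\vrep{n\varpi_{4}}\boxtimes\mathcal{D}(2n+12).\]
In particular, $\Theta(\mathcal{D}(2n+12))\simeq\vrep{n\varpi_{4}}$ for all $n\geq 0$.
\end{prop}

\section{Global theta correspondence}\label{sec global}

\subsection{Kim's modular form and global theta lifts}

Kim \cite{Kim93} constructed a holomorphic modular form on $\mathcal{H}_{\jord}$ of weight $4$ and level one,
\[\Kim(Z)=1+\sum_{0\neq T\in\jord_{\Z},\ T\geq 0}c(T)e^{2\pi i(T,Z)}.\]
We will not need the values of the coefficients $c(T)$. Its modularity gives
\begin{equation}\label{eqn Kim}
\Kim(Z+A)=\Kim(Z)\quad(A\in\jord_{\Z}),\qquad \Kim(-Z^{-1})=\det(Z)^{4}\,\Kim(Z).
\end{equation}
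Let $\Theta_{Kim}$ be the function on $\grpE(\Q)\backslash\grpE(\A)/\grpE(\widehat{\Z})$ determined by
\[\Theta_{Kim}(g)=J(g,i\mathrm{I})^{-4}\,\Kim(g.i\mathrm{I}),\qquad g\in\grpE(\R)^{+}.\]
It generates a copy of $\Pi_{\min}=\otimes_{v}^{\prime}\Pi_{\min,v}$ in the space $\mathcal{A}(\grpE)$ of automorphic forms
(see \cite{GS98} and \cite[\S 6]{KY16}).
That is, there is an equivariant embedding
\[\theta:\Pi_{\min}\hookrightarrow\mathcal{A}(\grpE),\qquad \theta(\Phi_{\infty}\otimes\Phi_{\mathrm{fin}})=\Theta_{Kim},\]
where $\Phi_{\infty}$ is a holomorphic lowest weight vector and $\Phi_{\mathrm{fin}}$ is fixed by $\grpE(\widehat{\Z})$.
This is the realization with which Theorem \ref{introthm main} is formulated in \cite{Sha25}.

\begin{defi}
Write $[\pgl_{2}]=\pgl_{2}(\Q)\backslash\pgl_{2}(\A)$.
For a cusp form $\varphi$ on $[\pgl_{2}]$ and $\phi\in\Pi_{\min}$, put
\[\Theta_{\phi}(\varphi)(g):=\int_{[\pgl_{2}]}\theta(\phi)(gh)\overline{\varphi(h)}\,dh,\qquad g\in\grpF(\A).\]
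The \emph{global theta lift} $\Theta(\pi)$ of a cuspidal representation $\pi$ is the span of these functions,
for $\varphi\in\pi$ and $\phi\in\Pi_{\min}$.
\end{defi}

The integral converges because cusp forms decay rapidly.
For the same reason it extends continuously to smooth vectors,
so allowing those would not change the closure of $\Theta(\pi)$ in $\mathrm{L}^{2}(\grpF(\Q)\backslash\grpF(\A))$.

\subsection{Constructing theta kernels}

Let $E_{4}=1+240\sum_{\ell\geq 1}\sigma_{3}(\ell)q^{\ell}$ and $E_{8}$ be the level one Eisenstein series with constant term $1$.
They span $\mathrm{M}_{4}(\SL_{2}(\Z))$ and $\mathrm{M}_{8}(\SL_{2}(\Z))$ respectively.

\begin{lemma}\label{lemma diagonal}
For $z,w\in\mathcal{H}$ we have $\Kim(\D(z,w))=E_{4}(z)E_{8}(w)$.
\end{lemma}
\begin{proof}
Put $P=\smallmat{1}{1}{0}{1}$ and $S=\smallmat{0}{-1}{1}{0}$.
By \eqref{eqn Kim}, the left-hand side is invariant in weight $(4,8)$ under $(P,1)$, $(1,P)$ and $(S,S)$.
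These elements generate $\SL_{2}(\Z)\times\SL_{2}(\Z)$, because $P$ and $SPS^{-1}$ generate $\SL_{2}(\Z)$.
The left-hand side is also a power series in $e^{2\pi iz}$ and $e^{2\pi iw}$ with constant term $1$,
since a non-zero $T\geq 0$ has non-negative diagonal entries and positive trace.
So it is a level one modular form of weight $4$ in $z$ and weight $8$ in $w$, and it equals $E_{4}(z)E_{8}(w)$.
\end{proof}

Let $\Gamma_{\infty}$ be the group of upper triangular matrices in $\SL_{2}(\Z)$.
For $n\geq 0$, define an even function on $\SL_{2}(\R)$ by
\[\xi_{n}\smallmat{a}{b}{c}{d}:=c^{n}(ci+d)^{-n-8}.\]

\begin{prop}\label{prop kernel}
For all integers $n\geq 0$ and $r,L\geq 1$, there is a $U_{0}$-fixed vector $\phi\in\Pi_{\min}$ such that
\begin{equation}\label{eqn kernel}
\theta(\phi)(h)=j(h,i)^{-4}E_{4}\bigl(r(h.i)\bigr)\sum_{\gamma\in\Gamma_{\infty}\backslash\Gamma_{0}(L)}\xi_{n}(\gamma h),
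\qquad h\in\SL_{2}(\R).
\end{equation}
\end{prop}
\begin{proof}
Let $s$ be a positive integer, and take $m\in\Levi(\Q)$ as in Lemma \ref{lemma rescale},
with adelic components $m_{\infty}$ and $m_{\mathrm{fin}}$.
The vector $\phi_{s}=\Phi_{\infty}\otimes m_{\mathrm{fin}}^{-1}\Phi_{\mathrm{fin}}$ is fixed by $U_{0}$,
since $U_{0}$ commutes with $m_{\mathrm{fin}}$ and fixes $\Phi_{\mathrm{fin}}$.
As $\Theta_{Kim}$ is left invariant under $m$, we get for $g\in\grpE(\R)^{+}$
\[\theta(\phi_{s})(g)=\Theta_{Kim}(gm_{\mathrm{fin}}^{-1})=\Theta_{Kim}(m_{\infty}g)
=r^{2}s^{4}\,J(g,i\mathrm{I})^{-4}\,\Kim\bigl(m(g.i\mathrm{I})\bigr).\]
Let $\mathrm{X}$ be the element of the Lie algebra of $\grpE(\R)$ with $\exp(t\mathrm{X})=\mathrm{n}(\D(0,t))$.
Take $g=h\exp(t\mathrm{X})$ and put $w=i+t$, so that $g.i\mathrm{I}=h.\D(i,w)$.
By \eqref{eqn diagonal action} and Lemma \ref{lemma diagonal},
\[\theta(\phi_{s})(h\exp(t\mathrm{X}))
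=r^{2}s^{4}\cdot j(h,i)^{-4}E_{4}\bigl(r(h.i)\bigr)\cdot j(h,w)^{-8}E_{8}\bigl(s(h.w)\bigr).\]
Now differentiate $n$ times at $t=0$.
If $G(w)$ is any linear combination of the functions $E_{8}(sw)$,
we find a linear combination $\phi$ of the $U_{0}$-fixed vectors $\mathrm{X}^{n}\phi_{s}$ such that
\begin{equation}\label{eqn general kernel}
\theta(\phi)(h)=j(h,i)^{-4}E_{4}\bigl(r(h.i)\bigr)\cdot
\frac{d^{n}}{dw^{n}}\Bigl(j(h,w)^{-8}G(h.w)\Bigr)\Big|_{w=i}.
\end{equation}

The Eisenstein series $G(w)=\sum_{\gamma\in\Gamma_{\infty}\backslash\Gamma_{0}(L)}j(\gamma,w)^{-8}$ is such a combination,
by the classical M\"obius identity
\[2\zeta(8)\sum_{\delta\mid L}\frac{\mu(\delta)}{\delta^{8}}E_{8}\Bigl(\frac{Lw}{\delta}\Bigr)
=\sum_{\substack{(c,d)\neq(0,0)\\ L\mid c,\ \gcd(d,L)=1}}(cw+d)^{-8}
=2\zeta(8)\prod_{p\mid L}(1-p^{-8})\cdot G(w).\]
For this $G$ we have $j(h,w)^{-8}G(h.w)=\sum_{\gamma}j(\gamma h,w)^{-8}$.
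This series of holomorphic functions converges locally uniformly, so it can be differentiated term by term.
The derivative in \eqref{eqn general kernel} is therefore $(-1)^{n}\frac{(n+7)!}{7!}\sum_{\gamma}\xi_{n}(\gamma h)$,
and it remains to rescale $\phi$.
\end{proof}

\section{Global theta lifts from \texorpdfstring{$\pgl_{2}$ to $\grpF$}{PGL2 to F4}}\label{sec lifts}

Fix $n\geq 0$, $N\geq 1$ and a cusp form
\[f(z)=\sum_{\ell\geq 1}a_{\ell}\,\ell^{n+6}e^{2\pi i\ell z}\in\mathrm{S}_{2n+12}(\Gamma_{0}(N)),\qquad z=x+iy.\]
The function $y^{n+6}|f(z)|$ is bounded on $\mathcal{H}$.
Computing the $\ell$-th Fourier coefficient on the line $y=1/\ell$ gives Hecke's estimate: the sequence $(a_{\ell})$ is bounded.

Let $\varphi_{f}$ be the cusp form on $[\pgl_{2}]$ attached to $f$.
It is right invariant under the elements of $\pgl_{2}(\widehat{\Z})$ that are upper triangular modulo $N$,
hence under $U_{0}$, and
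\[\varphi_{f}(h)=j(h,i)^{-2n-12}f(h.i),\qquad h\in\SL_{2}(\R).\]

\subsection{The value at the identity}

\begin{thm}\label{thm value}
(Theorem \ref{introthm value} in \S\ref{sec intro})
For every integer $r\geq 1$ there is a vector $\phi\in\Pi_{\min}$ such that
\[\Theta_{\phi}(\varphi_{f})(1)=\sum_{\ell\geq 1}\frac{\sigma_{3}(\ell)}{\ell^{5}}\,\overline{a_{r\ell}}.\]
\end{thm}
\begin{proof}
Take $\phi$ from Proposition \ref{prop kernel} with $L=rN$.
It suffices to prove the formula up to a non-zero constant.
The left-hand side is the integral over $[\pgl_{2}]$ of $\Psi=\theta(\phi)\overline{\varphi_{f}}$.

The function $\Psi$ is right invariant under an open subgroup $U\subseteq\pgl_{2}(\widehat{\Z})$ that contains $U_{0}$.
Since $\det U_{0}=\widehat{\Z}^{\times}$, strong approximation for $\SL_{2}$ identifies $[\pgl_{2}]/U$ with $\Gamma\backslash\SL_{2}(\R)$,
where $\Gamma$ is the preimage of $U$ in $\SL_{2}(\Z)$.
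By \eqref{eqn kernel}, the restriction of $\Psi$ to $\SL_{2}(\R)$ is also left invariant under $\Gamma_{0}(L)$,
because $E_{4}(rz)$ and $f(z)$ are modular for this group.
As $\Gamma$ and $\Gamma_{0}(L)$ are commensurable, $\Theta_{\phi}(\varphi_{f})(1)$ is a positive multiple of
\[\mathcal{I}:=\int_{\Gamma_{0}(L)\backslash\SL_{2}(\R)}\Psi(h)\,dh.\]
Unfolding the sum in \eqref{eqn kernel}, which we justify below, gives
\[\mathcal{I}=\int_{\Gamma_{\infty}\backslash\SL_{2}(\R)}
\xi_{n}(h)\,j(h,i)^{-4}E_{4}\bigl(r(h.i)\bigr)\,\overline{j(h,i)^{-2n-12}f(h.i)}\,dh.\]

We use the Iwasawa coordinates in which $h.i=z=x+iy$ and the bottom row of $h$ is $y^{-1/2}(\sin\alpha,\cos\alpha)$.
Then
\[j(h,i)=y^{-1/2}e^{i\alpha},\qquad \xi_{n}(h)=y^{4}(\sin\alpha)^{n}e^{-i(n+8)\alpha},\]
and we may take $dh=y^{-2}dx\,dy\,d\alpha/\pi$. Hence
\begin{equation}\label{eqn unfolded}
\mathcal{I}=\int_{0}^{\pi}(e^{i\alpha}\sin\alpha)^{n}\,\frac{d\alpha}{\pi}\cdot
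\int_{0}^{\infty}\!\!\int_{0}^{1}E_{4}(rz)\overline{f(z)}\,y^{n+10}\,dx\,dy.
\end{equation}
The last integrand decays exponentially as $y\to\infty$.
It is bounded for $y\leq 1$, because $y^{n+6}|f(z)|$ is bounded and $|E_{4}(rz)|\leq E_{4}(iry)=(ry)^{-4}E_{4}(i/(ry))$.
So the unfolded integral converges absolutely, which justifies the unfolding.

Since $e^{i\alpha}\sin\alpha=\frac{i}{2}(1-e^{2i\alpha})$, the first factor of \eqref{eqn unfolded} is $(i/2)^{n}$.
Integrating over $x$, the second factor becomes
\[240\int_{0}^{\infty}\sum_{\ell\geq 1}\sigma_{3}(\ell)\,\overline{a_{r\ell}}\,(r\ell)^{n+6}e^{-4\pi r\ell y}\,y^{n+10}\,dy
=\frac{240\,(n+10)!}{(4\pi)^{n+11}\,r^{5}}\sum_{\ell\geq 1}\frac{\sigma_{3}(\ell)}{\ell^{5}}\,\overline{a_{r\ell}}.\]
Here the sum and the integral can be exchanged,
as $(a_{\ell})$ is bounded and $\sum_{\ell\geq 1}\sigma_{3}(\ell)\ell^{-5}=\zeta(2)\zeta(5)$ is finite.
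\end{proof}

\subsection{Non-vanishing and local-global compatibility}

\begin{cor}\label{cor nonvanishing}
If $f\neq 0$, then $\Theta_{\phi}(\varphi_{f})(1)\neq 0$ for some $\phi\in\Pi_{\min}$.
\end{cor}
\begin{proof}
Let $C=\sup_{\ell}|a_{\ell}|$, so that $0<C<\infty$, and choose $r$ with $|a_{r}|>\frac{3}{4}C$.
We have $\zeta(2)\zeta(5)<\frac{5}{3}\cdot\frac{21}{20}=\frac{7}{4}$.
So the vector $\phi$ of Theorem \ref{thm value} satisfies
\[|\Theta_{\phi}(\varphi_{f})(1)|\geq|a_{r}|-C\bigl(\zeta(2)\zeta(5)-1\bigr)>0.\qedhere\]
\end{proof}

\begin{cor}\label{cor main}
(Theorem \ref{introthm main} in \S\ref{sec intro})
Suppose that $f$ is a Hecke eigenform, and let $\pi$ be the cuspidal representation generated by $\varphi_{f}$.
Then $\Theta(\pi)$ is non-zero, irreducible, and isomorphic to $\otimes_{v}^{\prime}\Theta(\pi_{v})$.
Its archimedean component is $\vrep{n\varpi_{4}}$.
At each prime $p\nmid N$ it is unramified with Satake parameter $\iota(e_{p},c_{p})$, where $c_{p}$ is that of $\pi_{p}$.
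\end{cor}
\begin{proof}
We have $\overline{\pi}\simeq\otimes_{v}^{\prime}\pi_{v}^{\vee}$. The linear map
\[\Pi_{\min}\otimes\overline{\pi}\rightarrow\Theta(\pi),\qquad \phi\otimes\overline{\varphi}\mapsto\Theta_{\phi}(\varphi),\]
is surjective and $\grpF(\A)$-equivariant, and it is invariant under $\pgl_{2}$ at every place.
It thus factors through the local coinvariants, and gives a surjection
\begin{equation}\label{eqn surjection}
\otimes_{v}^{\prime}\Theta(\pi_{v})\rightarrow\Theta(\pi),
\end{equation}
where the product is restricted with respect to the images of the spherical vectors of $\Pi_{\min,p}\otimes\pi_{p}^{\vee}$.
By Corollary \ref{cor nonvanishing} the target is non-zero, so almost all of these images are non-zero spherical vectors.

Since $\pi_{\infty}\simeq\mathcal{D}(2n+12)$, Propositions \ref{prop padic} and \ref{prop real} show that every $\Theta(\pi_{v})$ is irreducible.
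Their restricted tensor product is then irreducible \cite{Fla79}, so \eqref{eqn surjection} is an isomorphism.
The last two assertions follow from Proposition \ref{prop real} and Remark \ref{rmk Satake}.
\end{proof}

\begin{rmk}
If $f$ is a normalized newform of level $N$ and $r=1$, the series in Theorem \ref{thm value} has an Euler product, and equals
\[\frac{\mathrm{L}(\pi,\frac{5}{2})\,\mathrm{L}(\pi,\frac{11}{2})}{\zeta(8)\prod_{p\mid N}(1-p^{-8})},\]
where $\mathrm{L}(\pi,s)$ is the finite part of the standard L-function.
So the two L-values in Shan's formula for the $\spin_{9}$-period are already visible in the value of the lift at the identity.
The proof above does not use this identity.
\end{rmk}

\end{document}
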